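\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{assH}{Assumption H}
\numberwithin{equation}{section}
\def\cH{\mathcal H}\def\cZ{\mathcal Z}\def\cK{\mathcal K}\def\cM{\mathcal M}
\def\cE{\mathcal E}\def\cB{\mathcal B}\def\cD{\mathcal D}\def\cF{\mathcal F}
\def\R{\mathbb R}\def\bC{\mathbb C}\def\bZ{\mathbb Z}\def\E{\mathbb E}\def\bP{\mathbb P}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{Asymptotic equivalents for the moments of the stochastic wave equation with time-independent noise}
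\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We consider the Skorohod solution of the stochastic wave equation in dimension $d\le3$, driven by a time-independent Gaussian noise whose covariance is homogeneous of order $-\alpha$, with $0<\alpha<3$. Balan, Chen and Chen found the leading term of the logarithm of its $p$-th moment. With no further hypothesis, we determine the moment itself up to a factor $1+o(1)$, for every real $p\ge2$. The correction to the exponential is a constant times a power of time and a power of its logarithm. Both powers are independent of $p$. We identify them for white noise in dimensions one and two, and evaluate the constant in dimension one. We also give an equivalent for the $L^p(\Omega)$-norm as $p\to\infty$.
\end{abstract}

\tableofcontents

\section{Introduction}

This article concerns the equation
\begin{equation}\label{E:SWE}
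\frac{\partial^2u}{\partial t^2}=\Delta u+\sqrt\theta\,u\,\dot W(x),\quad t>0,\ x\in\R^d,\qquad u(0,\cdot)=1,\quad\frac{\partial u}{\partial t}(0,\cdot)=0,
\end{equation}
understood in the Skorohod sense. Here $\theta>0$, and $W$ is an isonormal Gaussian process on the real Hilbert space $\cH$ with inner product
\[
\ip{f,g}=\int_{\R^d}\cF f\,\overline{\cF g}\,d\mu=\int_{\R^d}(f*\gamma)\,g\,dx,\qquad\gamma=\cF\mu .
\]
We write $\|\cdot\|$ for the norm of $\cH$ and $\|\cdot\|_p$ for that of $L^p(\Omega)$. The following condition is in force throughout.

\begin{assH}
We have $d\le3$, and $\gamma$ is a nonzero nonnegative tempered measure. The measure $\mu$ has a density, and there is $\alpha\in(0,3)$ such that $\mu(cA)=c^\alpha\mu(A)$ for all $c>0$ and all Borel sets $A$.
\end{assH}

This covers every noise in the main theorem of Balan, Chen and Chen \cite[Theorem 1.6]{BCC}, in particular the Riesz, fractional and hybrid noises, and white noise for $d\le2$ (where $\alpha=d$). Set
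\begin{gather*}
\cM=\sup_{\|g\|_{L^2}=1}\Big\{\|g^2\|-\tfrac12\|\nabla g\|_{L^2}^2\Big\},\qquad
\Lambda=2^{-\frac{\alpha}{2(3-\alpha)}}\,\frac{3-\alpha}2\Big(\frac{2\cM^{1/2}}{4-\alpha}\Big)^{\frac{4-\alpha}{3-\alpha}},\\
T=\big((p-1)\theta t^{4-\alpha}\big)^{1/(3-\alpha)} .
\end{gather*}
That theorem states that, for $p\ge2$,
\begin{equation}\label{E:BCC}
\|u(t,x)\|_p=e^{\Lambda T+o(T)}\qquad\text{as }T\to\infty .
\end{equation}

Results of this type have since been obtained for fractional equations by Chen and Eisenberg \cite{CE}, in the Stratonovich regime by Chen and Hu \cite{CH}, and for time-dependent noise in dimension one by Balan, Chen and Wang \cite{BCW}. Wang, Xia and Zheng \cite{WXZ} proved \eqref{E:BCC} for rough noise in dimension one, together with the lower bound $\frac12e^{\Lambda T}$. These works determine the leading term of the logarithm of the moments. Our purpose is to identify the factor $e^{o(T)}$ in \eqref{E:BCC}.

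For $h\in\cH$ let $V_h=h*\gamma$, and let $k(h)\ge0$ be the square root of the top of the spectrum of $\Delta+V_h$. We will see that $\Lambda$ is the maximum of
\[
\Phi(h)=k(h)-\tfrac12\|h\|^2 .
\]
Let $\cZ$ be the set of maximizers. It is invariant under the translations $\tau_yh=h(\cdot-y)$. If $k(h)>0$ and $\psi_h>0$ is the ground state of $\Delta+V_h$, set
\[
A(h)=\frac{\psi_h(0)\int\psi_h\,dx}{2\int\psi_h^2\,dx}.
\]

\begin{theorem}\label{T:Main}
There exist a rational number $\sigma\ge d/2$ and an integer $m\ge0$, depending only on $\mu$, for which the following hold.
\begin{enumerate}[(i)]
\item For every real $p\ge2$ there is a constant $C_p\in(0,\infty)$ such that
\[
\E\big(|u(t,x)|^p\big)\sim C_p\,T^\sigma(\log T)^m\,e^{p\Lambda T}\qquad\text{as }t\to\infty .
\]
\item There is a constant $C$ such that, whenever $p\ge2$ and $T\ge2$,
\[
C^{-1}\le\frac{\|u(t,x)\|_p}{\big(T^\sigma(\log T)^m\big)^{1/p}\,e^{\Lambda T}}\le C .
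\]
\item If $T\to\infty$ and $p/\log T\to\infty$, in particular if $t$ is fixed and $p\to\infty$, then
\[
\|u(t,x)\|_p\sim A_*\,e^{\Lambda T},\qquad A_*=\max_{\cZ}A .
\]
\end{enumerate}
\end{theorem}

For $h\in\cZ$, the Hessian $K_h$ of $k$ at $h$ is a Hilbert--Schmidt operator with eigenvalues $\kappa_n\in(-1,1]$. Translations produce $d$ eigenvalues equal to $1$. We call $h$ \emph{nondegenerate} if there are no others. Define the convergent product
\[
\cD_p(h)=\prod_n\Big\{\Big(1+\frac{\kappa_n}{p-1}\Big)^{-\frac{p-1}2}(1-\kappa_n)^{-\frac12}\Big\},
\]
where the factor $(1-\kappa_n)^{-1/2}$ is omitted when $\kappa_n=1$.

\begin{theorem}\label{T:Const}
We have $\sigma=d/2$ if and only if every $h\in\cZ$ is nondegenerate. In that case $m=0$, the set $\cZ$ consists of finitely many translation orbits, and
\[
C_p=\Big(\frac p{2\pi}\Big)^{d/2}\int_{\cZ}A(h)^p\,\cD_p(h)\,{\rm vol}(dh),
\]
where ${\rm vol}$ is the $d$-dimensional volume induced by $\cH$.
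\end{theorem}

\begin{corollary}\label{C:White}
We have $(\sigma,m)=(d/2,0)$ for white noise in dimensions $1$ and $2$, and for $\gamma(x)=|x|^{-1}$ in dimension $3$. For white noise in dimension $1$, $A_*=\pi/4$ and
\[
\E\big(|u(t,x)|^p\big)\sim C_p\,\big((p-1)\theta\big)^{1/4}\,t^{3/4}\exp\Big(\frac{p\sqrt{(p-1)\theta}}{3\sqrt2}\,t^{3/2}\Big).
\]
Here, with ${\rm B}$ the Beta function,
\begin{gather}
C_p=2^{-1/4}\Big(\frac p{2\pi}\Big)^{1/2}\Big(\frac\pi4\Big)^p\,{\rm B}\Big(\frac p2,\frac12\Big)\,D\Big(\frac{-1}{p-1}\Big)^{-\frac{p-1}2},\notag\\
D(s)=\prod_{n\ge2}\Big(1-\frac{4s}{n^2+n-2}\Big)\Big[1+\frac{2s}3-\frac{8s}3\sum_{n=3,5,\dots}\frac{2n+1}{n(n+1)(n^2+n-2-4s)}\Big].\label{E:D}
\end{gather}
In particular $C_2\approx0.298$.
\end{corollary}

\begin{remark}
Theorem \ref{T:Main} needs neither uniqueness nor nondegeneracy of the maximizers. We do not know whether $\sigma>d/2$ occurs under Assumption H. By Lemma \ref{L:Hess}, it can occur only if a positive solution of a Choquard equation is degenerate. For Riesz kernels that question is studied in the recent preprints \cite{FLZ,XZZ}, which we do not use. Moments of order $p<2$ and the critical case $d=\alpha=3$ are not treated here.
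\end{remark}

\begin{remark}
The comparison of $L^p$ with $L^2$ by hypercontractivity comes from L\^e \cite{Le} and \cite{BCC}. Testing against Wick exponentials is used in \cite{BCC}, and is combined with the ground state of a Schr\"odinger operator in \cite{WXZ}. The rule that each translation contributes a factor $T^{1/2}$, and the other directions a determinant, goes back to Zittartz and Langer \cite{ZL}. See Ellis and Rosen \cite{ER} for Laplace's method with a manifold of extrema, and Friz and Klose \cite{FK} for precise Laplace asymptotics of a singular parabolic equation. In the present problem $u$ is given only by its chaos series, has no sign, and depends on the noise in a growing region. We therefore work with its $S$-transform, whose Taylor coefficients we control in Hilbert--Schmidt norm.
\end{remark}

Section \ref{S:Pre} collects the Gaussian and resolvent estimates, and Section \ref{S:Var} studies the variational problem. In Section \ref{S:Loc} we show that only noises close to $\cZ$ contribute to the moments. Section \ref{S:Local} reduces their contribution to finite-dimensional Laplace integrals. The main results are proved in Section \ref{S:Proof}, and the one-dimensional constant is computed in the appendix.

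\section{Some preliminaries}\label{S:Pre}

Throughout, $c=(p-1)^{-1/2}\le1$. The positive constants $C$ and $\eta$ may change from line to line. We extend $\ip{\cdot,\cdot}$ bilinearly to $\cH_\bC$, and write $(f,g)=\int fg\,dx$.

\subsection{Elements of Gaussian analysis}

Since $\gamma\ge0$, we have
\begin{equation}\label{E:pos}
\|g_1\|\le\|g_2\|\ \text{ if }|g_1|\le g_2,\qquad\|g_1g_2\|^2\le\ip{g_1^2,g_2^2}\ \text{ for real }g_1,g_2 .
\end{equation}
The first inequality also holds in $\cH_\bC^{\otimes n}$.

We refer to \cite{Janson} for the following background. If $v=\sum I_n(v_n)$ with symmetric kernels $v_n$, its $S$-transform is
\[
Sv(f)=\E\big[v\,e^{W(f)-\ip{f,f}/2}\big]=\sum_n\ip{v_n,f^{\otimes n}} .
\]
It determines $v$. The Cameron--Martin shift $v(\cdot+g)$ has $S$-transform $Sv(\cdot+g)$. Let $\Gamma(\lambda)v=\sum\lambda^nI_n(v_n)$. Hypercontractivity states that
\begin{equation}\label{E:hyper}
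\|\Gamma(c)v\|_p\le\|v\|_2 .
\end{equation}

If $F(h+f)=\sum\ip{F_n,f^{\otimes n}}$ with symmetric $F_n\in\cH_\bC^{\otimes n}$, set
\[
[F]_{h,r}=\sum_nr^n\|F_n\| .
\]
Norms of this kind are familiar in white noise analysis. They are submultiplicative, and $[F]_{h',r'}\le[F]_{h,r}$ if $\|h-h'\|+r'\le r$.

Let $E\subset\cH$ be a finite-dimensional subspace, with orthogonal projection $P$ and standard Gaussian measure $\gamma_E$. The Cauchy--Schwarz inequality in the Hermite basis and Stirling's formula give, respectively,
\begin{align}
\big[Sv(s+\cdot)|_{E^\perp}\big]_{0,\rho}&\le\|\Gamma(\lambda)v\|_2\,\exp\Big(\frac{\|s\|^2+\rho^2}{2\lambda^2}\Big),\qquad s\in E_\bC,\label{E:up}\\
\|I_n(v_n)\|_2&\le C(n+1)^{1/4}e^{-n/2}\,[Sv]_{0,\sqrt n}\,.\label{E:down}
\end{align}
Hence $\Gamma(\lambda)v\in L^2$ for all $\lambda$ if and only if $[Sv]_{0,\rho}\le e^{o(\rho^2)}$. This class is stable under shifts and under multiplication by $e^{W(g)}$. Each of its members has a version which is a continuous function of $PW$, with values in the $L^2$ space of the remaining noise $W^\perp$. Its value at $PW=0$ has $S$-transform
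\begin{equation}\label{E:restr}
f\mapsto\int_ESv(iy+f)\,\gamma_E(dy),\qquad f\in E^\perp .
\end{equation}
For polynomials this is the formula $H_n(x)=\int(x+iy)^n\gamma_\R(dy)$ for Hermite polynomials. The general case follows by approximation, using \eqref{E:up} and \eqref{E:down}.

\subsection{Resolvent estimates}

Let $G$ be the fundamental solution of the wave equation. As $d\le3$, $G(t,\cdot)$ is a nonnegative measure supported in $\{|x|\le t\}$. For $\re k>0$, the operator $R_k=(k^2-\Delta)^{-1}$ has kernel $R_k(x)=\int_0^\infty e^{-kt}G(t,x)dt$. Thus $|R_k(x)|\le R_{\re k}(x)$, and this function is in $L^2(\R^d)$. Define
\[
B_k:L^2\to L^2\otimes\cH_\bC,\qquad(B_k\psi)(y)=R_k(y-\cdot)\psi(\cdot).
\]
Pairing with $z\in\cH_\bC$ gives the operator $B_k(z)=R_kV_z$ on $L^2$. In compositions, operators act as the identity on the tensor factors already present.

For $L\ge1$ write $\cH=\cH^\flat\oplus\cH^\sharp$, where $\cH^\flat$ corresponds to the frequencies in $D_L=\{|\xi|\le L,\ d\mu/d\xi\le L\}$. This splitting is invariant under translations. We denote components by $z^\flat$, $z^\sharp$, $B_k^\sharp$.

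\begin{lemma}\label{L:B}
Fix $\kappa_0>0$ and let $\nu=\frac14\min(1,3-\alpha)$.
\begin{enumerate}[(i)]
\item If $\kappa=\re k>0$, then $\|B_k\|\le C\kappa^{(\alpha-4)/2}(\kappa/|k|)^\nu$.
\item $\|\psi g\|\le C\|\psi\|_{W^{s,2}}\|g\|_{W^{7/4-s,2}}$ for $0\le s\le7/4$. Moreover, $B_k:L^2\to W^{1/4,2}\otimes\cH_\bC$ is bounded, locally uniformly in $k$.
\item $\sup_{\re k\ge\kappa_0}\|B_k^\sharp B_k\|\to0$ as $L\to\infty$.
\item $\|e^{a|\cdot|}B_ke^{-a|\cdot|}-B_k\|\le C|a|$ if $\re k\ge\kappa_0$ and $|a|\le\kappa_0/4$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Plancherel's theorem,
\begin{equation}\label{E:Planch}
\|B_k\psi\|^2=(2\pi)^{-d}\int|\cF\psi(\xi')|^2\int\frac{\mu(d\xi)}{\big|k^2+|\xi+\xi'|^2\big|^2}\,d\xi' .
\end{equation}
(i) To bound the inner integral we may assume $d=3$, replacing $\mu$ by $\mu\otimes\delta_0$ if necessary. For $k=\kappa+i\omega$, the function $|k^2+|\xi|^2|^{-2}$ is the Fourier transform of $e^{-\kappa|x|}\sin(\omega|x|)/(8\pi\kappa\omega|x|)$. Since $\gamma(\{|x|\le r\})=Cr^{3-\alpha}$, the inner integral is at most
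\[
\frac C\kappa\int e^{-\kappa|x|}\min\big(1,|\omega x|^{-2\nu}\big)\gamma(dx)\le C\kappa^{\alpha-4}\min\big(1,(\kappa/|\omega|)^{2\nu}\big).
\]
(ii) The function $(1+|\xi|^2)^{-7/4}$ is a mixture of Gaussians and $\gamma\ge0$. Hence the integral $\int(1+|\xi+\xi'|^2)^{-7/4}\mu(d\xi)$ is largest at $\xi'=0$, where it is finite. This gives the second claim, by the analogue of \eqref{E:Planch}. It gives the first for $s=0$ and $s=7/4$, by the Cauchy--Schwarz inequality applied to $\cF\psi*\cF g$. The other values of $s$ follow by interpolation.

(iii) By (i), we may restrict $k$ to a compact set. The squared norm of $B_k^\sharp$ as an operator from $W^{1/4,2}$ is then at most
\[
C\sup_{\xi'}\,(1+|\xi'|^2)^{-1/4}\int_{D_L^c}(1+|\xi+\xi'|^2)^{-2}\mu(d\xi),
\]
which tends to $0$. Now use (ii).

(iv) The difference is obtained by replacing $R_k(y-y')$ with $R_k(y-y')(e^{a(|y|-|y'|)}-1)$. By the support property of $G$, this is bounded by $C|a|R_{\kappa_0/2}(y-y')$. Apply \eqref{E:pos}.
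\end{proof}

By (ii) and duality, $V_z\in L^2_{\rm loc}$ uniformly, and multiplication by $V_z$ maps $W^{s,2}$ to $W^{s-7/4,2}$ for $0\le s\le7/4$. So $\Delta+V_z$ is an analytic family of closed operators with domain $W^{2,2}$, self-adjoint for real $z$. The operator $B_k(z)$ is Hilbert--Schmidt for $z\in\cH^\flat_\bC$, and hence compact for all $z$. In particular, the essential spectrum of $\Delta+V_z$ is $(-\infty,0]$.

We call $k$, with $\re k>0$, an \emph{exponent} of $z$ if $1-B_k(z)$ is not invertible. Since $B_k(z)$ gains a quarter of a derivative, this means that $k^2$ is an eigenvalue of $\Delta+V_z$. Otherwise we set $N_k(z)=(1-B_k(z))^{-1}$. For real $h$ with $k(h)>0$, the eigenvalue $k(h)^2$ is simple and has a strictly positive eigenfunction \cite[Section XIII.12]{RS}.

\subsection{Rescaling the solution}

Let $f_n(t)=f_n(\cdot,0;t)$ be the $n$-th kernel of the solution:
\[
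f_n(y_1,\dots,y_n,0;t)=\int_{0<s_1<\dots<s_n<t}\ \prod_{i=1}^nG(s_{i+1}-s_i,y_{i+1}-y_i)\,d\mathbf s,
\]
with $s_{n+1}=t$ and $y_{n+1}=0$. It is nonnegative, nondecreasing in $t$, and supported in $\{\max|y_i|\le t\}$. So $f_n(T)\le e^{\kappa T}\kappa\int_0^\infty e^{-\kappa t}f_n(t)dt$ for every $\kappa>0$. The right side has Fourier transform $e^{\kappa T}\prod_i(\kappa^2+|\xi_1+\dots+\xi_i|^2)^{-1}$, and hence norm at most $e^{\kappa T}\|B_\kappa\|^n$. Taking $\kappa=n/T$, we get
\begin{equation}\label{E:crude}
n!\,T^{-n}\|f_n(T)\|^2\le\big(C(T/n)^{3-\alpha}\big)^n .
\end{equation}
Thus the chaos series $1+\sum\theta^{n/2}I_n(f_n(\cdot,x;t))$ converges, and it is the unique solution by \cite[Theorem 2.2]{BCC}. By stationarity and scaling, the joint law of its terms depends only on $\theta t^{4-\alpha}$.

Fix an integer $n_0>2/\nu$ and set
\[
w_T=\sum_{n\ge n_0}T^{-n/2}I_n(f_n(T)),\qquad U=\Gamma(c)w_T,\qquad F_T(z)=Sw_T(\sqrt Tz).
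\]
By scaling, \eqref{E:hyper} and \eqref{E:crude},
\begin{equation}\label{E:reduce}
\|u(t,x)\|_p=\|U\|_p+O(T^C)\quad\text{uniformly in }p\ge2,\qquad\|\Gamma(\lambda)w_T\|_2=\|w_{\lambda^{2/(3-\alpha)}T}\|_2 .
\end{equation}
It therefore suffices to study $U$. By \eqref{E:crude} we also have $\|\Gamma(2)w_T\|_2\le e^{CT}$ for $T\ge1$, and we can fix $M\ge1$ such that the part of $w_T$ in the chaoses of order above $MT$ has norm at most $1$.

Let $\chi_T=\chi(\cdot/T)$, where $\chi$ is smooth and $1_{\{|y|\le3/2\}}\le\chi\le1_{\{|y|\le2\}}$. If $V=V_z+b$ with $z\in\cH_\bC$ and $b\in L^\infty$, then for $n\ge n_0$ and $\kappa>0$,
\begin{equation}\label{E:contour}
\int f_n(T)\,V^{\otimes n}=\frac1{2\pi i}\int_{\re k=\kappa}e^{kT}k\,\big(\chi_T,(R_kV)^nR_k\delta_0\big)\,dk .
\end{equation}
Indeed, for bounded $V$ the left side is the $n$-th Picard term of the wave equation with potential $V$, evaluated at $(T,0)$. By finite speed of propagation, the initial datum $1$ may be replaced by $\chi_T$, and \eqref{E:contour} is then the Laplace inversion formula. The integral converges absolutely because $\|R_kV\|\le C|k|^{-\nu}$. The general case follows by continuity in $z$.

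\subsection{Laplace integrals}\label{SS:Laplace}

We will use the following consequence of resolution of singularities; see \cite[Chapter 7]{AGV} or \cite[Chapter 4]{Wat}. Let $\phi\ge0$ be real analytic on an open subset of $\R^\ell$, and let $g$ be smooth with compact support there. Then, as $T\to\infty$, $\int ge^{-T\phi}ds$ has an asymptotic expansion in the functions $T^{-a}(\log T)^n$. Here $a$ runs through finitely many arithmetic progressions of nonnegative rationals, and $n$ is an integer with $0\le n<\ell$. The zeros of $\phi$ need not be isolated.

\section{The variational problem}\label{S:Var}

In this section we describe $\cZ$, and then the behaviour of $F_T$ near it. We begin with a concentration-compactness argument in the spirit of Lions \cite{Lions}.

\begin{lemma}\label{L:cc}
Let $(z_n)$ be bounded in $\cH_\bC$ and $\re k_n\ge\kappa_0>0$. Suppose that $\|N_{k_n}(z_n)\|\to\infty$, where this norm is $\infty$ at an exponent. Then, along a subsequence, $k_n\to k$ and some translates $\tau_{y_n}z_n$ converge weakly to an element $z$ having $k$ as an exponent.
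\end{lemma}

\begin{proof}
The sequence $(k_n)$ is bounded by Lemma \ref{L:B}(i). Choose unit vectors $\psi_n'$ with $\psi_n'-B_{k_n}(z_n)\psi_n'\to0$, and set $\psi_n=B_{k_n}(z_n)\psi'_n$. Then $(\psi_n)$ is bounded in $W^{1/4,2}$, $\|\psi_n\|_{L^2}\to1$, and $\psi_n-B_{k_n}(z_n)\psi_n\to0$.

By Lemma \ref{L:B}(iii), we can fix $L$ such that $\|B_{k_n}(z_n^\sharp)\psi_n\|_{L^2}\le1/2$. Hence $\|V_{z_n^\flat}\psi_n\|_{L^2}$ stays away from $0$. The functions $V_{z_n^\flat}$ are bounded in $W^{2,2}$, so the Sobolev inequality on unit cubes $I$ gives
\[
\|V_{z_n^\flat}\psi_n\|_{L^2}\le C\sup_I\|\psi_n\|_{L^2(I)} .
\]
After translating and passing to a subsequence, we have $\psi_n\to\psi\neq0$ in $L^2_{\rm loc}$, with $\psi\in L^2$, and $z_n\rightharpoonup z$, $k_n\to k$. Then $V_{z_n}\rightharpoonup V_z$ in $L^2_{\rm loc}$, and so $(k^2-\Delta)\psi=V_z\psi$.
\end{proof}

Define $q(r)\ge0$ by
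\[
q(r)^2=\sup_{\|g\|_{L^2}=1}\big\{r\|g^2\|-\|\nabla g\|^2_{L^2}\big\}=\sup_{h\in\cH,\ \|h\|=r}k(h)^2 .
\]
This is finite by Lemma \ref{L:B}(ii). Dilating $g$ shows that $\cM>0$ and that
\[
q(r)=2^{-\frac\alpha{2(4-\alpha)}}\cM^{1/2}\,r^{\frac2{4-\alpha}} .
\]
Hence $q(r)-r^2/2$ has a unique maximum, which is nondegenerate and equals $\Lambda$. It is attained at a point $r_*$, and
\begin{equation}\label{E:star}
\Lambda=\tfrac{3-\alpha}2\,r_*^2,\qquad k_*:=q(r_*)=\tfrac{4-\alpha}2\,r_*^2 .
\end{equation}

\begin{lemma}\label{L:real}
Every exponent $k$ of $z\in\cH_\bC$ satisfies $\re k\le q(\|z\|)$. In case of equality, $z$ and $k$ are real.
\end{lemma}

\begin{proof}
Let $V=V_z$, $\kappa=\re k$ and $\psi=R_kV\psi\ne0$. The function $g=R_\kappa|V\psi|$ is strictly positive, and $g\ge|\psi|$. By \eqref{E:pos},
\[
\kappa^2\|g\|_{L^2}^2+\|\nabla g\|_{L^2}^2=\int|V\psi|g\le\int|V|g^2\le\|z\|\,\|g^2\|\le q(\|z\|)^2\|g\|_{L^2}^2+\|\nabla g\|_{L^2}^2 .
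\]
This proves the inequality.

If equality holds, then $|V\psi|=|V|g$, and $g$ satisfies the Euler--Lagrange equation $(\kappa^2-\Delta)g=V_hg$ with $h=\|z\|g^2/\|g^2\|$. So $|V|=V_h>0$ a.e., and $|\psi|=g$. Equality in $|R_kV\psi|\le R_\kappa|V\psi|$ now forces
\[
\frac{R_k(y-y')}{R_\kappa(y-y')}=\frac{\sgn\psi(y)}{\sgn(V\psi)(y')}\quad\text{for a.e. }(y,y'),
\]
where $\sgn a=a/|a|$. All translates of the function $R_k/R_\kappa$ are thus proportional, so it is a multiple of a character. Being even, it is constant. Taking Fourier transforms gives $k=\kappa$. The display then shows that $\sgn V=1$, so $z=h$.
\end{proof}

Apply Lemma \ref{L:cc} to a maximizing sequence for $\Phi$. The weak limit has $k_*$ as an exponent, so its norm is $r_*$ and the convergence is strong. Thus $\cZ$ is nonempty, lies on the sphere of radius $r_*$, and is compact modulo translations. Let $\cK$ be the set of $h\in\cZ$ for which $\psi_h$ attains its maximum in $[0,1]^d$. The normalized ground state depends continuously on $h$ in $W^{2,2}\subset C_0$, so $\cK$ is compact. Clearly $\cZ=\bigcup_{j\in\bZ^d}\tau_j\cK$.

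\begin{lemma}\label{L:unif}
Given $r_0,\delta,\eta'>0$, there is $\eta\in(0,\Lambda/2)$ such that $\|N_k(z)\|$ is bounded on the set $\{\|z\|\le r_0,\ \re k\ge\bar\kappa(z)\}$, where
\[
\bar\kappa(z)=\Lambda+\tfrac12\|z\|^2+\begin{cases}\eta'&\text{if }\dist(z,\cZ)<\delta,\\-\eta&\text{otherwise.}\end{cases}
\]
\end{lemma}

\begin{proof}
If not, take $\eta_n\to0$ and a corresponding sequence $(z_n,k_n)$ as in Lemma \ref{L:cc}. Along a subsequence, the limit $(z,k)$ satisfies
\[
\re k\ge\Lambda+\tfrac12\lim\|z_n\|^2\ge\Lambda+\tfrac12\|z\|^2\ge q(\|z\|).
\]
By Lemma \ref{L:real} these are equalities and $z\in\cZ$. The convergence is then strong, so $\dist(z_n,\cZ)<\delta$ for large $n$. But then the first inequality holds with an additional $\eta'$, a contradiction.
\end{proof}

\begin{lemma}\label{L:rep}
Let $h\in\cZ$. There are $r,\eta>0$ such that $k(\cdot)$ and $A\circ\tau_j$ extend holomorphically to the ball $\|z-h\|<r$, with $[k]_{h,r}<\infty$, and
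\[
F_T(\tau_jz)=A_{T,j}(z)\,e^{Tk(z)}+\cE_{T,j}(z),\qquad T\ge1,\ j\in\bZ^d .
\]
Here $[A_{T,j}]_{h,r}\le Ce^{-\eta|j|}$ and $[\cE_{T,j}]_{h,r}\le Ce^{(k_*-\eta)T}$. For each $j$, $[A_{T,j}-A\circ\tau_j]_{h,r}\to0$ as $T\to\infty$.
\end{lemma}

\begin{proof}
Choose $\delta\in(0,k_*/4)$ such that $k_*$ is the only exponent of $h$ with $\re k\ge k_*-2\delta$. Then $N_k(h)$ is bounded on $\{\re k\ge k_*-2\delta,\ |k-k_*|\ge\delta\}$. For $g_1,g_2\in L^2$, the $n$-th Taylor coefficient of $z\mapsto(g_1,N_k(z)g_2)$ at $h$ is the symmetrization of $(g_1,(N_k(h)B_k)^nN_k(h)g_2)$. So, for small $r$ and uniformly in this region,
\begin{equation}\label{E:HS}
\big[(g_1,N_k(\cdot)g_2)\big]_{h,r}\le C\|g_1\|_{L^2}\|g_2\|_{L^2}.
\end{equation}
Inserting $B_k(\cdot)^{n_0}$ multiplies this bound by $C|k|^{-\nu n_0}$. By Lemma \ref{L:B}(iv), \eqref{E:HS} also holds with right side $C\|e^{-a|\cdot|}g_1\|_{L^2}\|e^{a|\cdot|}g_2\|_{L^2}$ when $|a|$ is small. This is the Combes--Thomas argument.

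Summing \eqref{E:contour} on a line far to the right gives
\[
F_T(\tau_jz)=\frac1{2\pi i}\int e^{kT}k\,\big(\tau_{-j}\chi_T,B_k(z)^{n_0}N_k(z)R_k\delta_{-j}\big)\,dk .
\]
Move the contour to the union of the line $\re k=k_*-2\delta$ and the circle $|k-k_*|=\delta$. The line contributes a term $\cE_{T,j}$ of norm at most $CT^{d/2}e^{(k_*-2\delta)T}$.

On the circle we may drop $B_k(z)^{n_0}$, since this changes the integrand by a holomorphic function. Now $N_k(z)R_k=(k^2-\Delta-V_z)^{-1}$ has one pole inside the circle. It is simple, and we denote it by $k(z)$. The Riesz projection is
\[
\Pi=\frac1{2\pi i}\oint2k\,N_k(z)R_k\,dk=\frac{\psi_z\otimes\psi_z}{(\psi_z,\psi_z)} .
\]
So the circle contributes $A_{T,j}e^{Tk(z)}$, where
\[
A_{T,j}=\frac12(\tau_{-j}\chi_T,\Pi\delta_{-j})=\frac{(\tau_{-j}\chi_T,\Pi g)\,(g,\Pi\delta_{-j})}{2(g,\Pi g)}
\]
and $g\ge0$ is a fixed nonzero test function. Since $(g,\Pi g)>0$ at $z=h$, its reciprocal has finite norm $[\cdot]_{h,r}$ for small $r$. By the weighted form of \eqref{E:HS}, the first factor of the numerator is bounded and tends to $(1,\Pi g)$, while the second is $O(e^{-\eta|j|})$. Finally, $k(z)(g,\Pi g)=\frac1{2\pi i}\oint2k^2(g,N_k(z)R_kg)dk$, which shows that $[k]_{h,r}<\infty$.
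\end{proof}

In particular, near $\cZ$ the Hessian $K_h$ is Hilbert--Schmidt and is continuous in $h$ for that norm. Also, $A$ attains its maximum on $\cZ$. First-order perturbation theory gives $\nabla k(h)=Q_h^2$, where $Q_h>0$ is the ground state normalized by $\int Q_h^2=1/(2k(h))$. For $h\in\cZ$ and $Q=Q_h$, we thus have
\begin{equation}\label{E:Choq}
h=Q^2,\qquad-\Delta Q+k_*^2Q=(\gamma*Q^2)Q .
\end{equation}
By Lemma \ref{L:B}(ii), the map $y\mapsto\tau_yh$ is $C^1$. Its $d$ partial derivatives belong to $\ker(1-K_h)$, and they are linearly independent because $\mu$ has a density.

\begin{lemma}\label{L:Hess}
For $h\in\cZ$, the spectrum of $K_h$ lies in $(-1,1]$. If the kernel in $W^{2,2}$ of the linearization of the equation in \eqref{E:Choq} is spanned by $\partial_1Q,\dots,\partial_dQ$, then $h$ is nondegenerate.
\end{lemma}

\begin{proof}
We have $K_h\le1$ since $h$ maximizes $\Phi$. For the lower bound we adapt the classical formula expressing the second derivative of a Perron eigenvalue as a variance. Fix $f\in\cH\setminus\{0\}$, and let dots denote derivatives along $h+sf$ at $s=0$. Write $V=V_h>0$, and normalize $\int\psi^2=1$. Consider the finite measure
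\[
\pi(dy,dy',dt)=V\psi(y)\,e^{-k_*t}G(t,y-y')\,V\psi(y')\,dy\,dy'\,dt .
\]
Both of its spatial marginals equal $V\psi^2$, and $\int t\,d\pi=2k_*$. Set
\[
a=\dot\psi/\psi,\qquad b=V_f/V,\qquad Y=b(y')-\dot kt .
\]
For bounded real $b_0$, \eqref{E:pos} gives $\int Q^2b_0V_f\le\|f\|(\int Q^2b_0^2V)^{1/2}$. By duality, $\int b(y')^2d\pi\le2k_*\|f\|^2$.

Differentiate the identity $\psi=R_kV\psi$. The first derivative says that $a(y)$ is the conditional mean of $Y+a(y')$ given $y$. The second derivative, paired with $V\psi$, gives
\[
2k_*\ddot k+\int b(y')^2d\pi=\int\big(Y^2+2Ya(y')\big)d\pi=\int\big(Y+a(y')-a(y)\big)^2d\pi .
\]
Hence $\ddot k\ge-\|f\|^2$. Suppose that equality holds. Then $\dot k\ne0$, since $k^2$ is convex. Therefore $t$ is $\pi$-a.e.\ the sum of a function of $y$ and a function of $y'$. Its conditional mean given $(y,y')$ is an even function of $y-y'$, which must then be affine, and hence constant. This is impossible, because $t\ge|y-y'|$. So $\ip{K_hf,f}>-\|f\|^2$, and the first claim follows since $K_h$ is compact.

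Now let $K_hf=f$. For small $s$ we have $\Lambda-\Phi(h+sf)\ge\eta(\|h+sf\|-r_*)^2$, while the left side is $o(s^2)$. So $\dot k=\ip{h,f}=0$. Moreover $f=K_hf=2Q\dot Q$, and therefore $(k_*^2-\Delta-V)\dot Q=2Q\,\gamma*(Q\dot Q)$. This is the linearized equation, which proves the second claim.
\end{proof}

\section{Localization of the noise}\label{S:Loc}

Set $X=W/(pc\sqrt T)$, and let $X_j(f)=X(\tau_jf)$. This section shows that the $p$-th moment of $U$ comes from the event that $X$ is close to $\cZ$ in finitely many directions.

\begin{theorem}\label{T:Loc}
We have $\|w_T\|_2\le e^{\Lambda T+o(T)}$. Moreover, suppose that finitely many open balls $B(h_i,\rho_i/2)$ cover $\cK$, and let $P_i$ be orthogonal projections onto finite-dimensional subspaces $E_i\subset\cH$. Set
\[
\Omega_T=\bigcup_i\ \bigcup_{j\in\bZ^d,\ |j|\le3T}\big\{\|P_i(X_j-h_i)\|<\rho_i\big\}.
\]
Then there is $\eta>0$ such that $\|U1_{\Omega_T^c}\|_p\le e^{(\Lambda-\eta)T}$ for all large $T$ and all $p\ge2$.
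\end{theorem}

\begin{proof}
Fix $\delta\in(0,r_*/2)$ with $12\delta\sqrt{\dim E_i}\le\rho_i$ for all $i$. Let $\mathcal U_T$ be the set of vectors $\pm\tau_je$, where $|j|\le3T$ and $e$ runs through orthonormal bases of the $E_i$. Let $\cZ_T$ be the union over $|j|\le3T$ of the translates by $j$ of a finite $\delta$-net of $\cK$. Both sets have $O(T^d)$ elements.

\medskip\noindent\emph{Step 1. A complex Gaussian potential.}
Let $\zeta(f)=(W_1(f^\flat)+iW_2(f^\flat))/\sqrt2$, where $W_1,W_2$ are independent copies of $W$. Then $V_\zeta(y)=\zeta(\delta_y^\flat)$ is a smooth stationary Gaussian field. The Segal--Bargmann transform in the variables $\cH^\flat$ is the isometry $\cB$ from $L^2(W)$ into $L^2(\zeta;L^2(W^\sharp))$ defined by
\[
\cB\big(e^{W(f)-\|f\|^2/2}\,v\big)=e^{\zeta(f)}v,\qquad f\in\cH^\flat,\ v\in L^2(W^\sharp).
\]
Let $w'$ be the part of $w_T$ of order at most $MT$ in $W^\sharp$, so that $\|w_T-w'\|_2\le1$. Let $\Psi=\cB w'$. The $S$-transform of $\Psi(\zeta)$ is the part of degree at most $MT$ of $f\mapsto F^\zeta(f/\sqrt T)$, where
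\[
F^\zeta(f)=\sum_{n\ge n_0}\int f_n(T)\,\big(T^{-1/2}V_\zeta+V_f\big)^{\otimes n},\qquad f\in\cH^\sharp .
\]
Since $n!\le(MT)^n$ for $n\le MT$, we have $\|\Psi(\zeta)\|\le[F^\zeta]_{0,\sqrt M}$. By hypercontractivity in $(W_1,W_2)$,
\[
\E\|\Psi\|^4\le C\|\Gamma(2)w_T\|_2^4\le e^{CT}.
\]
So we can fix $r_0$, independent of $L$, such that an event of probability at most $e^{-r_0^2T}$ contributes at most $1$ to $\E\|\Psi\|^2$.

\medskip\noindent\emph{Step 2. A deterministic bound.}
Given $\eta'>0$, take $\eta$ and $\bar\kappa$ from Lemma \ref{L:unif}. We claim that, for every sufficiently large $L$,
\begin{equation}\label{E:det}
\|\Psi(\zeta)\|\le CT^{d/2}e^{\bar\kappa(z)T}
\end{equation}
whenever $\|z\|\le r_0$ and $b=\chi_T(T^{-1/2}V_\zeta-V_z)$ is smaller in $L^\infty$ than a constant independent of $T$.

In $F^\zeta$ we may replace $T^{-1/2}V_\zeta$ by $V_z+b$. For $\re k\ge\bar\kappa(z)$, the operator $N=(1-B_k(z)-R_kb)^{-1}$ is bounded independently of $L$. From $N=1+(B_k(z)+R_kb)N$ we get
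\[
\|(NB_k^\sharp)^2\|\le C\big(\|B_k^\sharp B_k\|+\|b\|_\infty\big).
\]
By Lemma \ref{L:B}(iii), this can be made less than $1/(2M)$. Then $\sum_nM^{n/2}\|(NB_k^\sharp)^nN\|\le C$. Sum \eqref{E:contour}, move the line to $\re k=\bar\kappa(z)$, and estimate the Taylor coefficients in $f$ as in \eqref{E:HS}. This proves \eqref{E:det}.

We now fix such an $L$, large enough that also $(r_*+\sqrt M)\|e^\sharp\|\le\delta$ for all $e\in\mathcal U_T$. By translation invariance, this condition does not depend on $T$.

\medskip\noindent\emph{Step 3. Gaussian isoperimetry.}
Let $z=z(\zeta)$ be the element of least norm in $\cH^\flat_\bC$ such that
\[
\sup_{|y|\le2T}|T^{-1/2}V_\zeta(y)-V_z(y)|\le T^{-1/4},\qquad\max_{e\in\mathcal U_T}|T^{-1/2}\zeta(e)-\ip{z,e}|\le T^{-1/4}.
\]
Set $\|z\|=\infty$ if there is none. For large $T$ we have $\bP(z=0)\ge1/2$. Borell's inequality \cite{Borell} says that the Cameron--Martin $R$-neighbourhood of a set of Gaussian measure at least $1/2$ has measure at least $1-e^{-R^2/2}$. Shifting $\zeta$ by $\sqrt Tz$ shifts $(W_1,W_2)$ by a vector of norm $\sqrt{2T}\|z\|$. Hence
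\[
\bP(\|z\|>r)\le e^{-Tr^2},\qquad\E\big[e^{T\|z\|^2};\|z\|\le r_0\big]\le1+Tr_0^2 .
\]
With \eqref{E:det}, this gives $\E\|\Psi\|^2\le T^Ce^{2(\Lambda+\eta')T}$. As $\eta'$ is arbitrary, the first assertion of the theorem follows.

For $h\in\cZ_T$, let $\Xi_h$ be the event that $|T^{-1/2}\zeta(e)-\ip{h^\flat,e}|\le3\delta$ for all $e\in\mathcal U_T$. Suppose that none of these events occurs and that $\|z\|\le r_0$. Then $z$ is at distance at least $\delta$ from $\tau_j\cK$ for $|j|\le3T$. If $\|z-h\|<\delta$ for some $h\in\tau_j\cK$ with $|j|>3T$, replace $z$ by $z-h^\flat$. The new element has norm less than $\delta\le\|z\|$, and is at distance at least $\delta$ from $\cZ$. It is still admissible in \eqref{E:det}, because $\sup_{|y|\le2T}|V_{h^\flat}(y)|\to0$ uniformly in such $h$, by the Riemann--Lebesgue lemma and the compactness of $\cK$. So in all cases \eqref{E:det} applies with the smaller value of $\bar\kappa$, and
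\begin{equation}\label{E:bad}
\E\big[\|\Psi\|^2;\ \text{no }\Xi_h\text{ occurs}\big]\le T^Ce^{2(\Lambda-\eta)T}.
\end{equation}

\medskip\noindent\emph{Step 4. Return to the real noise.}
Shrink the events $\Xi_h$ to make them disjoint, keeping their union, and set $w^h=\cB^*(1_{\Xi_h}\Psi)$. By \eqref{E:bad} and \eqref{E:hyper},
\[
\Big\|U-\sum_{h\in\cZ_T}\Gamma(c)w^h\Big\|_p\le T^Ce^{(\Lambda-\eta)T}.
\]
Comparing $S$-transforms shows that, for $g\in\cH$,
\[
w^h(\cdot+g)=\cB^*\Big(1_{\Xi_h}\,e^{\overline{\zeta(g)}}\,\Psi(\zeta)(\cdot+g^\sharp)\Big).
\]
On the chaoses of order at most $MT$, differentiation in the direction $g^\sharp$ has norm at most $\sqrt{MT}\|g^\sharp\|$, and the shift is its exponential. Thus, for $e\in\mathcal U_T$,
\[
\|w^h(\cdot+\delta\sqrt Te)\|_2\le\exp\big(\delta T\ip{h,e}+4\delta^2T\big)\|w_T\|_2 .
\]
By the Cameron--Martin formula, \eqref{E:hyper} and $pc^2\ge1$,
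\begin{align*}
\big\|\exp(\delta TX(e))\,\Gamma(c)w^h\big\|_p&=\exp\Big(\frac{\delta^2T}{2pc^2}\Big)\big\|\Gamma(c)[w^h(\cdot+\delta\sqrt Te)]\big\|_p\\
&\le\exp\big(\delta T\ip{h,e}+5\delta^2T\big)\|w_T\|_2 .
\end{align*}
Each $h\in\cZ_T$ lies in some $\tau_jB(h_i,\rho_i/2)$ with $|j|\le3T$. So on $\Omega_T^c$ there is $e\in\mathcal U_T$ with $X(e)\ge\ip{h,e}+6\delta$. Hence $\|1_{\Omega_T^c}\Gamma(c)w^h\|_p\le CT^de^{-\delta^2T}\|w_T\|_2$. Summing over $h$ completes the proof.
\end{proof}

\section{The contribution of a maximizer}\label{S:Local}

Fix $h_0\in\cZ$ and write $K=K_{h_0}$. We first perform a Lyapunov--Schmidt reduction. By Lemma \ref{L:Hess}, $K\ge-\varrho$ for some $\varrho\in(0,1)$. Let $\varepsilon>0$ be small; it is chosen in the proof of Theorem \ref{T:Local}. Let $E$ be a subspace of finite dimension $\ell$, spanned by eigenvectors of $K$, whose projection $P$ satisfies
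\[
\|h_0^\perp\|+\|K(1-P)\|_{\rm HS}<\varepsilon,\qquad\text{where }f^\perp=(1-P)f .
\]
In particular $E\supset\ker(1-K)$. By the implicit function theorem there is an analytic map $h(s)$, defined for $s\in E$ near $s_0=Ph_0$, such that
\[
h(s_0)=h_0,\qquad Ph(s)=s,\qquad\nabla\Phi(h(s))\in E .
\]
The function $\phi(s)=\Lambda-\Phi(h(s))$ is analytic and nonnegative, with $\nabla\phi(s)=-\nabla\Phi(h(s))$ and $\phi''(s_0)=(1-K)|_E$. Define
\[
s_p=s-\frac{\nabla\phi(s)}p,\qquad J_p=\det\Big(1-\frac{\phi''}p\Big),\qquad\phi_p=\phi-\frac{\|\nabla\phi\|^2}{2p}.
\]

Let $O\subset E$ be any sufficiently small closed ball centred at $s_0$. On $O$ we have $\|h(s)-h_0\|<\varepsilon$ and $\|K_{h(s)}-K\|_{\rm HS}<\varepsilon$. Near $s_0$ we also have $\phi''\le\varpi:=(3+\varrho)/2<2$. Evaluating $\phi\ge0$ at $s-\nabla\phi(s)/\varpi$ gives $\|\nabla\phi\|^2\le2\varpi\phi$, so
\begin{equation}\label{E:compare}
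(1-\varpi/2)\,\phi\le\phi_p\le\phi\qquad\text{on }O .
\end{equation}
The map $s\mapsto s_p$ is strongly monotone, uniformly in $p\ge2$. It is therefore a diffeomorphism of $O$ onto a set $O_p$, which contains a ball about $s_0$ independent of $p$. Its Jacobian satisfies $C^{-1}\le J_p\le C$. Finally,
\begin{equation}\label{E:zeros}
\{h\in\cZ:Ph\in O\}=\{h(s):s\in O,\ \phi(s)=0\}.
\end{equation}
Indeed, $\cZ$ lies on a sphere, so every $h$ on the left is within $O(\varepsilon)$ of $h_0$, where $\Phi$ is strictly concave along $E^\perp$.

\begin{theorem}\label{T:Local}
There are functionals $v_{T,j}(s)$ and $v(s)$ of $W^\perp$, depending on $p$, with the following properties.
\begin{enumerate}[(i)]
\item If $\vartheta(X_j)$ is a bounded function of finitely many coordinates which vanishes unless $PX_j\in O_p$, then $\E[|U|^p\vartheta(X_j)]$ equals
\[
e^{p\Lambda T}\Big(\frac{p^2c^2T}{2\pi}\Big)^{\ell/2}\int_Oe^{-pT\phi_p}J_p\ \E\Big[|v_{T,j}(s)|^p\,\vartheta\Big(h(s)-\frac{\nabla\phi(s)}p+\frac{W^\perp}{pc\sqrt T}\Big)\Big]ds .
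\]
\item As $T\to\infty$, uniformly in $p\ge2$, $s\in O$ and $|j|\le3T$,
\[
\|v_{T,j}(s)\|_p\le Ce^{-\eta|j|},\qquad\|v_{T,j}(s)-A(\tau_jh(s))\,v(s)\|_p\to0 .
\]
\item The map $s\mapsto v(s)\in L^p$ is continuous uniformly in $p$, and $\E v(s)\ge C^{-1}$. With the eigenvalues of $K$ grouped according to $E$ and $E^\perp$,
\[
\|v(s_0)\|_p^p=\prod_E(1+c^2\kappa_n)^{-\frac p2}\ \prod_{E^\perp}\Big\{(1+c^2\kappa_n)^{-\frac{p-1}2}(1-\kappa_n)^{-\frac12}\Big\}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Regard $U$ as a functional of the translated noise $W(\tau_j\cdot)$, which we call $W$ again. Its $S$-transform is then $f\mapsto F_T(c\,\tau_jf/\sqrt T)$. For $h=h(s)$, set
\[
g=c\sqrt T\,\nabla k(h),\qquad g_1=g+\sqrt T\,h/c=pc\sqrt T\,\big(h-\nabla\phi(s)/p\big).
\]
Define $\tilde v$ by $U(\cdot+g_1)=\exp\big(Tk(h)+\|g\|^2/2+W(g)\big)\tilde v$. Then
\[
S\tilde v(f)=F_T\big(\tau_j(h+cf/\sqrt T)\big)\,e^{-Tk(h)-\ip{g,f}} .
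\]
Let $v_{T,j}(s)$ be the value of $\tilde v$ at $PW=0$.

In $\E[|U|^p\vartheta]$, condition on $PW=Pg_1=pc\sqrt Ts_p$, and shift $W^\perp$ by $g_1^\perp$. Since $g_1^\perp=pg^\perp$, the factor $e^{-W(g_1^\perp)}$ of the Cameron--Martin density cancels $e^{pW(g^\perp)}$. Including the Gaussian density of $PW$, the remaining exponent is
\[
pTk(h)+\frac p2\|g\|^2-\frac12\|g_1\|^2=pT\Big(\Phi(h)+\frac{\|\nabla\Phi(h)\|^2}{2p}\Big)=pT(\Lambda-\phi_p(s)).
\]
The change of variables from $PW$ to $s$ proves (i).

(ii) For $y\in E$, let $Y(y)$ be the functional of $W^\perp$ with $S$-transform
\[
SY(y)(f)=F_T\Big(\tau_j\Big(h+\frac{iy+f}{\sqrt T}\Big)\Big)\exp\Big(-Tk(h)-\sqrt T\ip{\nabla k(h),iy+f}\Big),\qquad f\in E^\perp .
\]
It does not depend on $p$. By \eqref{E:restr},
\begin{equation}\label{E:vY}
v_{T,j}(s)=\Gamma(c)\int_EY(cy)\,\gamma_E(dy).
\end{equation}
We claim that there is $b<1/2$ such that, for large $T$ and all $y\in E$, $\rho\ge0$,
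\begin{equation}\label{E:key}
[SY(y)]_{0,\rho}\le C\big(e^{-\eta|j|}+e^{-\eta T}\big)e^{bR^2},\qquad R^2=\|y\|^2+\rho^2 .
\end{equation}
We choose $\delta$, $\lambda$ and $\varepsilon$ in this order. The constants in the two cases below do not depend on $E$. Note that $\|(\nabla k(h))^\perp\|=\|h^\perp\|\le2\varepsilon$.

\medskip\noindent\emph{Case 1: $R^2\le\delta^2T$.}
For $\delta,\varepsilon\le r/4$, Lemma \ref{L:rep} applies at $h_0$. The term $\cE_{T,j}$ contributes at most $Ce^{(-\eta+C\varepsilon)T}$. The main term is $A_{T,j}$ times the exponential of
\begin{equation}\label{E:Taylor}
-\tfrac12\ip{K_hy,y}+i\ip{K_hy,f}+\tfrac12\ip{K_hf,f}+{\rm Rem}(f),\qquad[{\rm Rem}]_{0,\rho}\le CR^3/\sqrt T .
\end{equation}
The first term is a real number not exceeding $(\varrho+\varepsilon)\|y\|^2/2$. The next two have norm at most $C\varepsilon R^2$. By submultiplicativity, the main term contributes at most
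\[
Ce^{-\eta|j|}\exp\big((\varrho/2+C\delta+C\varepsilon)R^2\big).
\]
Fix $\delta$ with $\varrho/2+C\delta<1/2$.

\medskip\noindent\emph{Case 2: $R^2>\delta^2T$.}
Let $1<\lambda<2$. By \eqref{E:up},
\[
[SY(y)]_{0,\rho}\le\|\Gamma(\lambda)w_T\|_2\exp\Big(\frac{T\|s\|^2+\|y\|^2+(\rho+2\varepsilon\sqrt T)^2}{2\lambda^2}-Tk(h)+2\varepsilon\rho\sqrt T\Big).
\]
By \eqref{E:reduce} and Theorem \ref{T:Loc}, the first factor is at most $\exp(\Lambda\lambda^{2/(3-\alpha)}T+o(T))$. By \eqref{E:star},
\[
\Lambda\lambda^{2/(3-\alpha)}+\frac{r_*^2}{2\lambda^2}-k_*=O\big((\lambda-1)^2\big).
\]
Since $T<R^2/\delta^2$, we obtain
\[
\log[SY(y)]_{0,\rho}\le R^2\Big(\frac1{2\lambda^2}+\frac C{\delta^2}\big((\lambda-1)^2+\varepsilon+o(1)\big)\Big).
\]
For $\lambda$ close to $1$ and then $\varepsilon$ small, the bracket is eventually below a constant less than $1/2$. Increasing this constant slightly supplies the factor $e^{-\eta T}$. This proves \eqref{E:key}.

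\medskip
By \eqref{E:down} and \eqref{E:key}, for $|j|\le3T$ the $n$-th chaos of $Y(y)$ has norm at most $Ce^{-\eta(|j|+n)}e^{b\|y\|^2}$. Let $Y_\infty(y)$ have $S$-transform $\exp(\frac12\ip{K_h(iy+f),iy+f})$. By \eqref{E:Taylor} and Lemma \ref{L:rep}, for fixed $j$ each chaos of $Y(y)$ converges to that of $A(\tau_jh)Y_\infty(y)$. The convergence is uniform in $s\in O$ and locally uniform in $y$. Hence, for $b<b'<1/2$,
\[
\sup_{s\in O,\ y\in E,\ |j|\le3T}e^{-b'\|y\|^2}\,\|Y(y)-A(\tau_jh)Y_\infty(y)\|_2\to0 .
\]
Define $v(s)$ by \eqref{E:vY} with $Y_\infty$ in place of $Y$. Since $c\le1$ and $b'<1/2$, (ii) follows from \eqref{E:hyper}.

(iii) Continuity follows from the same domination. Also $\E v(s)=\det_E(1+c^2PK_{h(s)}P)^{-1/2}$, which is bounded below. At $s_0$ the space $E$ is invariant under $K$, so $v(s_0)$ is this constant times a product of independent factors, one for each eigenvector in $E^\perp$. With $a=c^2\kappa_n$ and $\xi$ standard normal, the factor with $S$-transform $e^{af^2/2}$ is
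\[
(1+a)^{-1/2}\exp\Big(\frac{a\xi^2}{2(1+a)}\Big).
\]
Its $p$-th moment is $(1+a)^{-(p-1)/2}(1-\kappa_n)^{-1/2}$. Martingale convergence gives the infinite product.
\end{proof}

\section{Proofs of the main results}\label{S:Proof}

To each $h_0\in\cK$ attach the objects of Section \ref{S:Local}, and a radius $\rho$ such that $B(s_0,3\rho)\subset O_p$ for all $p$. Extract a finite cover of $\cK$ by balls $B(h_i,\rho_i/2)$, and index the attached objects by $i$. By Theorem \ref{T:Loc}, the event $\Omega_T^c$ contributes at most $e^{p(\Lambda-\eta)T}$ to $\E|U|^p$. We are free to take the balls $O$ as small as we wish before extracting the cover.

\begin{proof}[Proof of Theorem \ref{T:Main}]
(i) Fix $p$. For the moment $\sigma$ and $m$ may depend on it. Choose smooth functions $\beta_i:E_i\to[0,1]$, equal to $1$ on $B(P_ih_i,\rho_i)$ and supported in $B(P_ih_i,2\rho_i)$. Order the pairs $(i,j)$ so that $|j|$ is nondecreasing, and set
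\[
\vartheta_{ij}=\beta_i(P_iX_j)\prod_{(i',j')<(i,j)}\big(1-\beta_{i'}(P_{i'}X_{j'})\big).
\]
Then $1_{\Omega_T}\le\sum_{i,\,|j|\le3T}\vartheta_{ij}\le1$. On $O_i$, consider the measure
\[
\nu_{i,T}(ds)=\Big(\frac{p^2c^2T}{2\pi}\Big)^{\ell_i/2}\beta_i(s_p)\,J_p(s)\,e^{-pT\phi_p(s)}ds .
\]
Its mass is bounded below, since $\phi_p$ vanishes to second order at the centre. By Section \ref{SS:Laplace}, the mass is equivalent to a positive constant times $T^{\sigma_i}(\log T)^{m_i}$, with $\sigma_i$ rational. Let $a_T=T^\sigma(\log T)^m$ be the largest of these orders.

For smooth $g$, the integral $\int g\,d\nu_{i,T}$ is $O(a_T)$ and has an expansion of the same type. So $a_T^{-1}\int g\,d\nu_{i,T}$ converges. Hence $a_T^{-1}\nu_{i,T}$ converges weakly to a finite measure $\nu_i$, and at least one $\nu_i$ is nonzero.

For fixed $(i,j)$, the product in $\vartheta_{ij}$ is a bounded Lipschitz function of finitely many coordinates of $X_j$. By Theorem \ref{T:Local}, $e^{-p\Lambda T}\E[|U|^p\vartheta_{ij}]$ is therefore the $\nu_{i,T}$-integral of a function which is bounded by $Ce^{-\eta|j|}$ and converges uniformly to a continuous limit. By dominated convergence in $j$, the quantity $a_T^{-1}e^{-p\Lambda T}\E|U|^p$ has a finite limit $C_p$. Since $\E|U|^p\ge\E[|U|^p\beta_i(P_iX)]$,
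\[
C_p\ge\max_i\int A(h(s))^p\,\|v(s)\|_p^p\,\nu_i(ds)>0 .
\]
By \eqref{E:reduce}, the same asymptotics hold for $u$.

(ii) Let $\Theta(T)=\sum_iT^{\ell_i/2}\int_{O_i}e^{-T\phi}ds$. Apply Theorem \ref{T:Local} to the indicators of the events $\{P_iX_j\in O_{i,p}\}$, and use \eqref{E:compare} and $p\le p^2c^2\le2p$. Taking $j=0$ for the lower bound and summing over $j$ for the upper bound, we get
\begin{equation}\label{E:Theta}
C^{-p}\,\Theta(pT)\le e^{-p\Lambda T}\E|U|^p\le C^p\,\Theta(\eta pT)+e^{-\eta pT}
\end{equation}
for large $T$, uniformly in $p\ge2$. For $p=2$, part (i) now shows that $\Theta(T)$ is comparable to $T^\sigma(\log T)^m$, with the exponents found for $p=2$. Inserting this in \eqref{E:Theta} shows that $\sigma$ and $m$ do not depend on $p$, and proves (ii) for large $T$. For bounded $T$ we have $1\le\|u(t,x)\|_p\le C$, by \eqref{E:hyper} and \eqref{E:crude}. The bound $\sigma\ge d/2$ is proved in \eqref{E:sigma} below.

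(iii) For $h\in\cZ$, H\"older's inequality and Lemma \ref{L:rep} give, uniformly in $p$,
\[
\|U\|_p\ge|SU(\sqrt Th/c)|\,e^{-T\|h\|^2/2}=|F_T(h)|\,e^{-T\|h\|^2/2}=(A(h)+o(1))\,e^{\Lambda T}.
\]
For the upper bound, let $\varepsilon'>0$. By Theorem \ref{T:Local}(iii), $\|v(s_0)\|_p^p$ is bounded in $p$. By Lemma \ref{L:rep}, the functions $s\mapsto A(\tau_jh(s))$ are equicontinuous. So, if the balls $O$ are small enough, $\|v_{T,j}(s)\|_p\le A_*+\varepsilon'$ for all $s$ and $|j|\le3T$, once $p$ and $T$ are large. As $\phi_p\ge0$, Theorem \ref{T:Local}(i) gives
\[
\|U1_{\Omega_T}\|_p\le(pT)^{C/p}(A_*+\varepsilon')\,e^{\Lambda T}.
\]
The factor $(pT)^{C/p}$ tends to $1$ in the regime considered.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Const}]
Let $h_0\in\cZ$ and $\ell_0=\dim\ker(1-K_{h_0})\ge d$. By \eqref{E:zeros}, $\phi$ vanishes on the $d$-dimensional manifold $\Sigma=\{P\tau_yh_0:\ y\text{ small}\}$. At $s\in\Sigma$, the projection $P$ maps $\ker\Phi''(h(s))$ isomorphically onto $\ker\phi''(s)$, so the latter has dimension $\ell_0$.

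Choose on $\Sigma$ a $T^{-1/3}$-separated set with at least $\eta T^{d/3}$ points. Around each, take a box with sides $\eta T^{-1/3}$ along $\ker\phi''$ and $T^{-1/2}$ in the other directions. These boxes are disjoint, and $\phi\le C/T$ on them by Taylor's formula. Thus $T^{\ell/2}\int_Oe^{-2T\phi}ds\ge C^{-1}T^{d/3+\ell_0/6}$. Theorem \ref{T:Local} with $p=2$ and $j=0$ gives
\begin{equation}\label{E:sigma}
\sigma\ge\frac d2+\frac{\ell_0-d}6 .
\end{equation}
So $\sigma=d/2$ requires nondegeneracy.

Conversely, assume that all maximizers are nondegenerate. Then $\phi''$ is positive definite transversally to $\Sigma$, and near $s_0$ the zero set of $\phi$ is exactly $\Sigma$. The orbits in $\cZ$ are therefore isolated, and by compactness there are finitely many. By the classical Laplace method, $T^{-d/2}\nu_{i,T}$ converges to a measure with a continuous density on $\Sigma$. Hence $(\sigma,m)=(d/2,0)$.

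We compute this density at the centre $s_0$. There $\phi_p''=\phi''(1-\phi''/p)$, and $pc^2(1-\phi''/p)=1+c^2K$ on $E$. So the density is
\[
\Big(\frac p{2\pi}\Big)^{d/2}\prod_E(1+c^2\kappa_n)^{1/2}\prod_{E,\ \kappa_n\ne1}(1-\kappa_n)^{-1/2}.
\]
Its product with $\|v(s_0)\|_p^p$ is $(p/2\pi)^{d/2}\cD_p(h_0)$. The tangent space of $\cZ$ at $h_0$ lies in $E$, so $P$ preserves the volume element at that point.

Given $\varepsilon'>0$, take the balls $O$ small enough. By continuity and \eqref{E:zeros}, each limit $\lim T^{-d/2}e^{-p\Lambda T}\E[|U|^p\vartheta_{ij}]$ is then within a factor $1\pm\varepsilon'$ of
\[
\Big(\frac p{2\pi}\Big)^{d/2}\int_\cZ\vartheta_{ij}(h)\,A(h)^p\,\cD_p(h)\,{\rm vol}(dh),
\]
where $\vartheta_{ij}(h)$ is the value of $\vartheta_{ij}$ at $X=h$. Since $\sum\vartheta_{ij}=1$ on $\cZ$, and $C_p$ does not depend on the cover, the formula follows on letting $\varepsilon'\to0$.
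\end{proof}

\begin{proof}[Proof of Corollary \ref{C:White}]
For white noise, \eqref{E:Choq} reads $-\Delta Q+k_*^2Q=Q^3$. Its positive decaying solution is unique up to translation, and the kernel of its linearization is spanned by the $\partial_iQ$; see \cite{Kwong} and \cite[Lemma 2.1]{CGNT}. For $\gamma=|x|^{-1}$ in dimension $3$, $Q$ is, up to scaling, the minimizer of the Choquard--Pekar functional. The same two properties are due to Lieb \cite{Lieb} and Lenzmann \cite{Lenz}. Now apply Lemma \ref{L:Hess} and Theorem \ref{T:Const}. The constants for $d=1$ are computed in the appendix.
\end{proof}

\appendix
\section{The constant for white noise in dimension one}

Here $\cH=L^2(\R)$, and $\cZ$ is the orbit of $h(y)=2k_*^2\cosh^{-2}(k_*y)$. Since $\|h\|^2=16k_*^3/3$, \eqref{E:star} gives $k_*^2=1/8$ and $\Lambda=1/(3\sqrt2)$. Moreover,
\begin{equation}\label{E:1d}
A(\tau_yh)=\frac\pi{4\cosh(k_*y)},\qquad\int_\R A(\tau_yh)^pdy=\Big(\frac\pi4\Big)^p\frac{{\rm B}(\frac p2,\frac12)}{k_*},\qquad\|h'\|^2=\frac{64k_*^5}{15}.
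\end{equation}

Let $x=\tanh(k_*y)$, and let $L_n$ be the Legendre polynomials. The eigenvalue problem $(k_*^2-\Delta)g_n=\frac{n(n+1)}2hg_n$, $n\ge1$, is solved by multiples of $(1-x^2)^{1/2}L_n'(x)$. We normalize them so that
\[
e_n=h^{1/2}g_n=\Big(\frac{k_*(2n+1)}{2n(n+1)}\Big)^{1/2}(1-x^2)L_n'(x).
\]
These functions form an orthonormal basis of $L^2(\R)$, with $e_1=h/\|h\|$. The numbers $a_n=\int e_n/\int e_1$ vanish for even $n$, and $a_n^2=\frac{2(2n+1)}{3n(n+1)}$ for odd $n$.

Perturb $h$ in the direction $f=\sum b_ne_n$, and normalize $\int\psi^2=1$, so that $\psi^2=2k_*h$. The function $F=(f-2k_*\dot k)\psi$ is orthogonal to $\psi$. Hence $(F,g_n)=\sqrt{2k_*}\,(b_n-a_nb_1)$. Second-order perturbation theory shows that the second derivative of $k^2$ is
\[
2\big(F,(k_*^2-\Delta-h)^{-1}F\big)=2\sum_{n\ge2}\frac{(F,g_n)^2}{n(n+1)/2-1}.
\]
Since $\dot k^2/k_*=\|h\|^2b_1^2/k_*=\frac23b_1^2$, we obtain
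\[
\ip{K_hf,f}=-\frac23b_1^2+\sum_{n\ge2}\frac4{n^2+n-2}\,(b_n-a_nb_1)^2 .
\]
Thus $K_h$ is of trace class. Taking the Schur complement onto the first coordinate shows that $\det(1-sK_h)$ is the function $D(s)$ of \eqref{E:D}.

The factor $n=2$ in \eqref{E:D} is $1-s$, and corresponds to translations. At $s=1$, the remaining product and the sum both telescope:
\[
\prod_{n\ge3}\frac{(n-2)(n+3)}{(n-1)(n+2)}=\frac15,\qquad\frac16\sum_{n=3,5,\dots}\Big(\frac1{n-2}-\frac1n-\frac1{n+1}+\frac1{n+3}\Big)=\frac18 .
\]
So $\prod_{\kappa_n\ne1}(1-\kappa_n)=\frac15\cdot\frac43=\frac4{15}$, and
\[
\cD_p(h)=\Big(\frac{15}4\Big)^{1/2}D\Big(\frac{-1}{p-1}\Big)^{-\frac{p-1}2}.
\]
Insert this and \eqref{E:1d} in Theorem \ref{T:Const}, with ${\rm vol}=\|h'\|\,dy$. Since $4k_*^{3/2}=2^{-1/4}$, we obtain the value of $C_p$ stated in Corollary \ref{C:White}.

\end{document}
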